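\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\Var{\mathsf{Var}}

\begin{document}

\begin{center}
{\Large A Short Proof of the Cram\'er Type Moderate Deviation for the Maximum of the Studentized Periodogram}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Liu and Shao proved that, under a finite fourth moment, the Gumbel approximation to the tail of the largest studentized
periodogram ordinate has vanishing relative error up to levels $o(n^{1/3})$. We give an elementary proof, which applies Lindeberg's replacement
method to a test function whose Taylor remainder is controlled by the function itself. The proof needs only a third moment, as Liu and Shao
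conjectured. It also gives their approximations for known variance and their result on simultaneous tests.

\section{Introduction}

For independent and identically distributed (i.i.d.) observations $X_1,\ldots,X_n$ with variance $\sigma^2\in(0,\infty)$, write
\[
I_n(\omega_j)=\frac1n\Big|\sum_{k=1}^nX_ke^{ik\omega_j}\Big|^2,\qquad
M_n=\frac{\max_{1\le j\le q}I_n(\omega_j)}{q^{-1}\sum_{j=1}^qI_n(\omega_j)},
\]
where $\omega_j=2\pi j/n$, $q=[(n-1)/2]$ and $0/0=0$. Let $\Lambda(y)=1-\exp(-e^{-y})$ be the Gumbel tail.

The ratio $M_n/q$ is the classical statistic for testing for a hidden periodicity. Fisher (1929) found its law for normal data. Davis and Mikosch
(1999) showed that the Gumbel limit of the largest ordinate persists for other data with a finite moment of order greater than two. Liu and Shao
(2010) went on to relative errors. Their main theorem says that, if $\ep X_1^4<\infty$ and $0\le b_n=o(n^{1/3})$, then
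\begin{equation}\label{main}
\sup_{-\log q\le y\le b_n}\Big|\frac{\pr(M_n-\log q\ge y)}{\Lambda(y)}-1\Big|\to0 .
\end{equation}
They truncate the data, at different levels for the upper and lower bounds, and remove large observations recursively. The truncated sums are
handled by a multivariate moderate deviation theorem of Lin and Liu (2009), and the denominator by a theorem of Shao (1997) and exponential
estimates on a net of the circle. Bonferroni's inequalities and the Davis--Mikosch theorem complete the argument. We know of no other proof of
(\ref{main}).

Related statistics have recently been treated under a third moment or less. For Hotelling's statistic, Jing, Liu, Wang and Zhou (2026) use
truncation and an Abel inversion to lift the univariate theorem of Jing, Shao and Wang (2003), while Liu, Shao, Shi and Xu (2026) use Stein's
method. Closest in method to the present paper is the work of Wu, Guo and Zhou (2026) on maxima of sums, each normalized by its own sum of squares.
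They combine Lindeberg interpolation, exponential tilting and deletion of large observations at low thresholds, and use the univariate theorem and
Bonferroni's inequalities at high thresholds.

Our aim is to prove (\ref{main}) directly, by exchanging the observations for normal ones, one at a time. There is no truncation of the data,
change of measure or inclusion--exclusion, and no limit theorem is quoted. The only tail estimates we borrow are the Chernoff--Hoeffding bounds for
sums of indicators and of exponential variables.

Several ingredients are old. The replacement method is due to Lindeberg (1922). For its use in Cram\'er type problems, see Bentkus (1986) and
Kuchibhotla, Mukherjee and Banerjee (2018). Smoothing a maximum by a sum of exponentials is familiar from Chatterjee (2005) and Chernozhukov,
Chetverikov and Kato (2013), and smoothly capped exponentials occur in Liu and Zhang (2021). That one observation raises a squared self-normalized
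sum by at most one is used by Jing, Shao and Wang (2003), and it drives the recursion of Liu and Shao (2010). What we add is that, for a suitable
test function, this fact makes the error of each replacement a \emph{relative} error, however large the replaced observation is.

Section 2 states the results and Section 3 draws the consequence for simultaneous tests. All proofs are in Section 4.

\section{Main results}

The first theorem contains Theorem 2.3 of Liu and Shao (2010) and confirms the conjecture that follows it. (We use the numbering of the arXiv
version.)

\begin{theorem}\label{t1}
If $\ep|X_1|^3<\infty$ and $0\le b_n=o(n^{1/3})$, then (\ref{main}) holds. For each $\beta<\infty$, the convergence is uniform over all
nondegenerate laws with $\ep|X_1-\ep X_1|^3\le\beta\sigma^3$.
\end{theorem}

Without studentization, one large observation can raise every ordinate by a large amount, so the range depends on the tail of $X_1$. A small change
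in the proof recovers Theorems 2.1(i) and 2.2 of the same paper. We do not revisit the converse in their Theorem 2.1(ii), a short consequence of
L\'evy's inequality.

\begin{theorem}\label{t2}
Relation (\ref{main}) holds with $\max_{1\le j\le q}I_n(\omega_j)/\sigma^2$ in place of $M_n$ in each of the following cases:

(i) $b_n=\gamma\log n$ for some $\gamma>0$, and $\pr(|X_1|\ge\sqrt{n\log n})=o(n^{-\gamma-1})$;

(ii) $0\le b_n=o(n^{1/3})$, and $\ep e^{t_0|X_1|}<\infty$ for some $t_0>0$.
\end{theorem}

\section{Application to simultaneous tests}

Wichert, Fokianos and Strimmer (2004) screen $G$ genes for periodic expression by applying Fisher's test to each of $G$ series of length $n$, and
controlling the false discovery rate at a fixed level $\theta\in(0,1)$. Under its null hypothesis, series $g$ is a constant plus centered i.i.d.
noise $\varepsilon_{1,g},\ldots,\varepsilon_{n,g}$. Let $p_g(t)$ be the probability that $M_n>t$ for this noise, and $p(t)$ the same probability for
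normal noise. Evaluating $p$ and $p_g$ at the observed statistic of gene $g$ gives the reported $p$-value $P_g$ and the true one $P_g^{true}$. If
both are at most $\theta/(2G)$, the gene is selected whichever is used. In all other cases they are close in ratio.

\begin{theorem}\label{t3}
Suppose that $\log G=o(n^{1/3})$ and that $0<\ep|\varepsilon_{1,g}|^3\le\beta\,\Var(\varepsilon_{1,g})^{3/2}<\infty$ for all $g$, with $\beta$
fixed. Then
\[
\max_{1\le g\le G}\Big|\frac{P_g}{P_g^{true}}-1\Big|\,I\Big\{\max(P_g,P_g^{true})>\frac{\theta}{2G}\Big\}\to0 .
\]
\end{theorem}

This extends Theorem 3.1 of Liu and Shao (2010), which assumes bounded fourth moments and variances bounded away from zero.

\section{Proofs}

We may assume that $\ep X_1=0$, $\sigma=1$ and $\beta\ge2$. Let $X=(X_1,\ldots,X_n)$, and let $Y$ be an independent standard normal vector in
$\mathbf R^n$, so that $\ep|Y_1|^3\le\beta$. For $v\in\mathbf R^n$ put
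\[
S_j(v)=\sum_{l=1}^nv_le^{il\omega_j},\qquad Q(v)=\frac1q\sum_{j=1}^q|S_j(v)|^2,\qquad T_j(v)=\frac{|S_j(v)|^2}{Q(v)},
\]
and $M(v)=\max_{1\le j\le q}T_j(v)$. Thus $M_n=M(X)$. By the concavity of $1-e^{-t}$,
\begin{equation}\label{gum}
\Lambda(y)\ge\tfrac12\min(1,e^{-y}),\qquad \Lambda(y)\le\Lambda(y-h)\le e^h\Lambda(y)\quad(h\ge0).
\end{equation}

\noindent{\bf Proof of Theorem \ref{t1}.} It suffices to treat $y\ge-L$ for each fixed $L>0$. Indeed, for $y<-L$ the numerator and denominator in
(\ref{main}) then both lie between $\Lambda(-L)-o(1)$ and $1$, and $\Lambda(-L)\to1$ as $L\to\infty$. So let
\begin{equation}\label{range}
u=y+\log q,\qquad -L\le y\le b_n+1 .
\end{equation}
Then $u\to\infty$, $u=o(n^{1/3})$, and $e^{-cn^{1/3}}=o(\Lambda(y))$ for every $c>0$. All estimates below are for large $n$, and are uniform in this
range and in the law of $X_1$.

By a \emph{weight} we mean a positive nondecreasing $C^3$ function $w$ on $\mathbf R$, constant on $[0,\infty)$, such that the first three
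derivatives of $\log w$ are bounded. Our test function is
\[
F_w(v)=\phi\Big(\sum_{j=1}^qw(T_j(v)-u)\Big),\qquad \phi(t)=\frac{t}{1+t}.
\]
The positive constants $c,C$ depend only on $w$ and $\beta$ and may change from line to line. In particular,
\begin{equation}\label{w}
w(z+1)\le Cw(z),\qquad |w^{(m)}(z)|\le Cw(z)\quad(m=1,2,3).
\end{equation}
The first lemma describes $F_w$ as a function of one suitably rescaled coordinate.

\begin{lemma}\label{l1}
For $u\ge1$ and complex numbers $\alpha_1,\ldots,\alpha_q$, let
\[
g_j(s)=\frac{|\alpha_j+s/\sqrt u|^2}{1+s^2/u},\qquad R(s)=\sum_{j=1}^qw(g_j(s)-u),\qquad f(s)=\phi(R(s)).
\]
Then $|f'(0)|+|f''(0)|\le Cf(0)$, and for every real $s$,
\begin{equation}\label{tay}
|f(s)-f(0)-f'(0)s-f''(0)s^2/2|\le Cf(0)|s|^3 .
\end{equation}
\end{lemma}

\noindent{\it Proof.} The Cauchy--Schwarz inequality gives $g_j(s)\le|\alpha_j|^2+1=g_j(0)+1$. Hence $R(s)\le CR(0)$ by (\ref{w}), and so
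\begin{equation}\label{glob}
0<f(s)\le Cf(0)\qquad\mbox{for all } s.
\end{equation}
Now let $|s|\le1$. If $g_j(s)>u$, the $j$th term of $R$ is constant near $s$. If $g_j(s)\le u$, then $|\alpha_j|\le\sqrt{2u}+1\le3\sqrt u$, and
\[
g_j(s)=|\alpha_j|^2+\frac{as+bs^2}{1+s^2/u},\qquad a=\frac{2\,{\rm Re}\,\alpha_j}{\sqrt u},\quad b=\frac{1-|\alpha_j|^2}{u}.
\]
As $|a|\le6$, $|b|\le9$ and $1/u\le1$, the first three derivatives of $g_j$ at $s$ are bounded by an absolute constant. By (\ref{w}) and the chain
rule, $|R^{(m)}(s)|\le CR(s)$ for $m=1,2,3$. Since $f^{(m)}$ is a linear combination of terms $R^{(m_1)}\cdots R^{(m_l)}/(1+R)^{l+1}$ with
$1\le l\le m$, we obtain
\begin{equation}\label{loc}
|f^{(m)}(s)|\le Cf(s)\qquad(|s|\le1,\ m=1,2,3).
\end{equation}
For $|s|\le1$, Taylor's formula with (\ref{glob}) and (\ref{loc}) gives (\ref{tay}). For $|s|>1$, each of the four terms on the left of (\ref{tay})
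is at most $Cf(0)|s|^3$ in absolute value. $\Box$\medskip

We can now replace $X$ by $Y$.

\begin{lemma}\label{l2}
For each weight $w$, we have $\ep F_w(X)=(1+o(1))\ep F_w(Y)+o(\Lambda(y))$.
\end{lemma}

\noindent{\it Proof.} Let $a_k=\ep F_w(X_1,\ldots,X_k,Y_{k+1},\ldots,Y_n)$. We shall show that
\begin{equation}\label{step}
|a_k-a_{k-1}|\le\rho\,a_{k-1}+\kappa\qquad(1\le k\le n)
\end{equation}
with $\rho=C(u/n)^{3/2}$ and $\kappa=2e^{-cn}$. This gives $|a_k-a_0|\le(1+\rho)|a_{k-1}-a_0|+\rho a_0+\kappa$, and hence
$|a_n-a_0|\le e^{n\rho}(n\rho a_0+n\kappa)$. The lemma follows, because
\begin{equation}\label{need}
n\rho\to0,\qquad n\kappa=o(\Lambda(y)).
\end{equation}

Fix $k$, and condition on the coordinates $v_l$, $l\ne k$, common to the vectors in $a_k$ and $a_{k-1}$. Let $v(t)$ have these coordinates and
$v_k=t$. Regard $\{1,\ldots,n\}$ as a single block if $n$ is odd, and split it by parity into two blocks if $n$ is even. Let $N$ be the size of a
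block, so that $n/(2q)=N/(N-1)$. Parseval's identity and $|S_j|=|S_{n-j}|$ give
\[
Q(v)=\frac{N}{N-1}\sum_{B}\sum_{l\in B}(v_l-\bar v_B)^2,
\]
where $\bar v_B$ is the mean over the block $B$. Let $J$ consist of the other $N-1$ indices in the block of $k$, and let $\mu$ be the mean of $v_l$
over $J$. Adjoining $t$ to these values increases their centered sum of squares by $(1-1/N)(t-\mu)^2$. Therefore
\begin{equation}\label{den}
Q(v(t))=D^2+(t-\mu)^2,\qquad D^2=Q(v(\mu))\ge\sum_{l\in J}(v_l-\mu)^2 .
\end{equation}

To bound $D$ from below, put $\delta=1/(4\beta)$ and let $Z$ be any of $\pm X_1,\pm Y_1$. Since $1\le\ep|Z|\,\ep|Z|^3$,
\[
2\delta\le\tfrac12\ep|Z|=\ep Z^+\le\delta+\pr(Z\ge\delta)^{1/2},
\]
so $\pr(Z\ge\delta)\ge\delta^2$. A sum of $m$ independent indicators falls more than $m\tau$ below its mean with probability at most
$e^{-2m\tau^2}$ (Hoeffding (1963)). Thus, outside an event of probability $\kappa=2e^{-cn}$, at least $cn$ of the $v_l$, $l\in J$, are $\ge\delta$
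and at least $cn$ are $\le-\delta$. One of these two groups lies at distance at least $\delta+|\mu|$ from $\mu$, so that
\begin{equation}\label{good}
D^2\ge cn(\delta+|\mu|)^2 .
\end{equation}

Suppose that (\ref{good}) holds. By (\ref{den}), we have $T_j(v(t))=g_j(s)$ and $F_w(v(t))=f(s)$ in the notation of Lemma \ref{l1}, with
\[
s=\sqrt u\,(t-\mu)/D,\qquad \alpha_j=e^{-ik\omega_j}S_j(v(\mu))/D .
\]
Let $\xi$ and $\eta$ be the values of $s$ at $t=X_k$ and $t=Y_k$, and let $\ep_k$ denote the conditional expectation. The first two conditional
moments of $\xi$ and $\eta$ agree, and $\ep_k|\xi|^3+\ep_k|\eta|^3\le C(u/n)^{3/2}\to0$ by (\ref{good}). Lemma \ref{l1} therefore gives both
\[
|\ep_kf(\xi)-\ep_kf(\eta)|\le C(u/n)^{3/2}f(0)\quad\mbox{and}\quad \ep_kf(\eta)=(1+o(1))f(0).
\]
Hence $|\ep_kf(\xi)-\ep_kf(\eta)|\le\rho\,\ep_kf(\eta)$. Taking expectations, and using $0\le F_w\le1$ where (\ref{good}) fails, proves
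(\ref{step}). $\Box$\medskip

The normal case is a direct computation.

\begin{lemma}\label{l3}
We have $\pr(T_j(Y)\ge t)\le e^{1-t}$ for all real $t$, and $\pr(M(Y)\ge u)=(1+o(1))\Lambda(y)$.
\end{lemma}

\noindent{\it Proof.} By the orthogonality of the sines and cosines, the $E_j=|S_j(Y)|^2/n$ are independent standard exponential variables, and
$T_j(Y)=E_j/\bar E$, where $\bar E$ is their average. So $T_j(Y)/q$ has the Beta$(1,q-1)$ law, and
$\pr(T_j(Y)\ge t)=(1-t/q)^{q-1}\le e^{1-t}$ for $0\le t\le q$. For other $t$ the bound is trivial.

Take $h=n^{-1/3}$. Chernoff's bound gives $\pr(|\bar E-1|>h)\le2e^{-qh^2/6}=o(\Lambda(y))$. Up to this error, $\pr(M(Y)\ge u)$ lies between the two
numbers
\[
\pr\Big(\max_jE_j\ge u(1\pm h)\Big)=1-\big(1-e^{-u(1\pm h)}\big)^q=\Lambda(y+o(1)),
\]
where we used $u\to\infty$ and $uh\to0$. Now apply (\ref{gum}). $\Box$\medskip

It remains to pass from test functions to probabilities. Fix $\varepsilon\in(0,1)$ and choose two weights $w_+,w_-$ with
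\[
w_+(z)=w_-(z)=\varepsilon e^{2z}\quad(z\le-\varepsilon),\qquad w_+(0)=1/\varepsilon,\qquad w_-(0)=\varepsilon .
\]
Write $F_\pm=F_{w_\pm}$. If $M\ge u$, then $F_+\ge\phi(1/\varepsilon)=(1+\varepsilon)^{-1}$. If $M<u-\varepsilon$, then $F_+=F_-$. Thus, on all of
$\mathbf R^n$,
\begin{equation}\label{sand}
(1+\varepsilon)^{-1}I\{M\ge u\}\le F_+\le I\{M\ge u-\varepsilon\}+F_- .
\end{equation}
Since $\phi(t)\le t$ and $w_-(z)\le\varepsilon e^2\min(1,e^{2z})$, Lemma \ref{l3} and (\ref{gum}) give
\[
\ep F_-(Y)\le q\varepsilon e^2\int_{-\infty}^02e^{2z}\,\pr(T_1(Y)\ge u+z)\,dz\le2e^3\varepsilon e^{-y}\le K\varepsilon\Lambda(y),
\]
where $K=4e^{3+L}$ does not depend on $\varepsilon$. As $L$ is arbitrary, Lemma \ref{l3} also applies at $u-\varepsilon$, so (\ref{sand}) at $Y$
yields
\[
(1+\varepsilon)^{-1}-o(1)\le\ep F_+(Y)/\Lambda(y)\le e^\varepsilon+K\varepsilon+o(1).
\]
By Lemma \ref{l2}, these bounds on $\ep F_\pm(Y)/\Lambda(y)$ hold for $\ep F_\pm(X)/\Lambda(y)$ as well, up to $o(1)$. Now (\ref{sand}) at $X$ gives
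\begin{align*}
\pr(M_n\ge u)/\Lambda(y)&\le(1+\varepsilon)(e^\varepsilon+K\varepsilon)+o(1),\\
\pr(M_n\ge u-\varepsilon)/\Lambda(y)&\ge(1+\varepsilon)^{-1}-K\varepsilon-o(1).
\end{align*}
For $-L\le y\le b_n$, use the first inequality at $y$ and the second at $y+\varepsilon$, and recall that
$\Lambda(y+\varepsilon)\ge e^{-\varepsilon}\Lambda(y)$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves Theorem \ref{t1}.
$\Box$\vspace{0.5cm}

\noindent{\bf Proof of Theorem \ref{t2}.} Redefine $T_j=|S_j|^2/n$, and allow constants to depend on the law of $X_1$ and on $\gamma$. Lemma
\ref{l3} remains true, since now $T_j(Y)=E_j$, and the final step above is unchanged. So we only need (\ref{step}) for some $\rho$ and $\kappa$
satisfying (\ref{need}).

Take $\mu=0$ and $D=\sqrt n$, so that $g_j(s)=|\alpha_j+s/\sqrt u|^2$, $\xi=X_k\sqrt{u/n}$ and $\eta=Y_k\sqrt{u/n}$. Here $g_j''=2/u$, and
$|g_j'|\le2$ wherever $g_j\le u$. Hence (\ref{loc}) holds on the whole line, and in place of (\ref{glob}) we have
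$f(s)\le\min(1,e^{A|s|}f(0))$, with $A>0$ depending only on $w$. Let $2<r\le3$ and $0<\lambda\le\infty$. Considering $|s|\le1$ and $|s|>1$ as
before, we find that the left side of (\ref{tay}) is at most
\[
Cf(0)H(s)+I\{|s|>\lambda\},\qquad H(s)=|s|^re^{A\min(|s|,\lambda)}.
\]
Also $\ep_kf(\eta)\ge f(0)\,\ep e^{-A|\eta|}\ge f(0)/2$. Thus (\ref{step}) holds with
\[
\rho=C\,\ep\big(H(\xi)+H(\eta)\big),\qquad \kappa=\pr(|\xi|>\lambda)+\pr(|\eta|>\lambda).
\]

In case (i), $u=O(\log n)$, and the tail condition gives $\ep|X_1|^r<\infty$ for $r=\min(3,2+\gamma)$. With $\lambda=(r-2)(\log n)/(4A)$,
\[
n\rho\le Cn^{1+(r-2)/4}(n^{-1}\log n)^{r/2}\to0 .
\]
Moreover $|\xi|>\lambda$ forces $|X_k|\ge c\sqrt{n\log n}$ for some $c\in(0,1)$, and likewise for $\eta$. The tail condition at the integer
$[c^2n/2]$, which leaves room for the centering of $X_1$, gives $n\kappa=o(n^{-\gamma})=o(\Lambda(y))$.

In case (ii), take $r=3$ and $\lambda=\infty$. Then $\kappa=0$, and $\rho\le C(u/n)^{3/2}$ as soon as $A\sqrt{u/n}\le t_0/2$. $\Box$\vspace{0.5cm}

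\noindent{\bf Proof of Theorem \ref{t3}.} By (\ref{gum}), Theorem \ref{t1} also holds with strict inequality in the event. Apply it with
$b_n=\log(4G/\theta)$ to each noise law and to the normal law. It shows that $p(t)/p_g(t)\to1$ uniformly in $g$ and in $0\le t\le b_n+\log q$. For
larger $t$, both $p(t)$ and $p_g(t)$ are at most $(1+o(1))\Lambda(b_n)\le(1+o(1))\theta/(4G)$, so the indicator vanishes for large $n$. $\Box$

\end{document}
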